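\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Si}{\operatorname{Si}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Volume of small balls via the isoperimetric inequality]{Volume of small balls in 3D contact manifolds via the isoperimetric inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the two-term expansion, due to Barilari, Beschastnyi and Lerario, of the volume of small balls in a 3-dimensional contact sub-Riemannian manifold. The proof uses neither the exponential map nor the cut locus of the manifold. It gains one order in the remainder and corrects a factor $3$ in the curvature coefficient.
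\end{abstract}

\maketitle

\section{Introduction}

On a Riemannian manifold of dimension $n$, the scalar curvature measures how far the volume of a small ball is from its Euclidean value $v_n\eps^n$:
\[
\vol(B(p,\eps))=v_n\,\eps^n\Big(1-\frac{\mathrm{Scal}(p)}{6(n+2)}\,\eps^2+O(\eps^4)\Big).
\]
Barilari, Beschastnyi and Lerario \cite{BBL} found the counterpart of this formula for a $3$-manifold $M$ carrying a contact distribution $D$ and a metric $g$ on $D$. Balls are now taken for the sub-Riemannian distance, $\vol$ is the Popp volume, and the scalar curvature gives way to Agrachev's invariant $\kappa$. These notions are recalled in Section~\ref{s:contact}. We give a short proof of their result, in the following form.

\begin{theorem}\label{t:main}
Let $p$ be a point of a $3$-dimensional contact sub-Riemannian manifold $(M,D,g)$. Then, for $\eps\to0$,
\begin{equation}\label{eq:main}
\vol(B(p,\eps))=c_0\,\eps^4\big(1-c_1\kappa(p)\,\eps^2+O(\eps^4)\big).
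\end{equation}
With $\Si(x)=\int_0^x t^{-1}\sin t\,dt$, the constants are
\[
c_0=\frac{1+2\pi\Si(2\pi)}{12},\qquad
c_1=\frac{1}{480\,c_0}\Big(2+4\pi\Si(2\pi)-\frac1{\pi^2}\Big)>0 .
\]
\end{theorem}

Numerically, $c_0\approx0.826$ and $c_1\approx0.0497$. Applied to the Heisenberg group, where $\kappa=0$ and dilations are available, \eqref{eq:main} shows that $c_0$ is the volume of its unit ball.

\subsection{Comparison with the original statement}
Theorem~1 of \cite{BBL} (we refer to the arXiv version) has remainder $O(\eps^3)$, and it has $160$ where we have $480$. For the invariant $\kappa$ defined there, which is the one in \eqref{eq:kappa} below, the value $160$ is not correct. The proof in \cite{BBL} uses an expression for $\kappa(p)$ in normal coordinates that actually equals $\kappa(p)/3$. If $\kappa(p)$ is read as that expression, the printed formula is true and follows from Theorem~\ref{t:main}. In Appendix~\ref{s:app} we locate the factor $3$ and confirm the value $480$ independently on $SU(2)$.

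\subsection{On the strategy of the proof}
The argument of \cite{BBL} parametrizes the ball by the exponential map of $M$. It needs the normal form of \cite{ECG}, a long second-order perturbation of the geodesic equations and of their Jacobian, and the asymptotics of the cut time from \cite{Agr}. We need none of these.

We work in Darboux coordinates, where the distribution and the volume are exactly those of the Heisenberg group and only the metric is perturbed. Heisenberg geodesics are then horizontal curves of $M$, so their energy bounds the squared distance from above. The main observation is that the isoperimetric inequality gives a matching lower bound. For a geodesic of Heisenberg length $r$ whose projection turns through an angle $w$, the error is
\[
O\Big(\frac{r^6}{2\pi-|w|}\Big).
\]
This degenerates at the Heisenberg cut locus $|w|=2\pi$. But the Jacobian of the Heisenberg polar coordinates vanishes there, so the error is integrable. The volume is thus reduced to an integral along explicit circular arcs.

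\subsection{Related work}
We know of no other proof of the expansion for general structures. Two features of \cite{BBL} are kept here: the average over the initial direction, and the use of the vanishing of the Heisenberg Jacobian at $|w|=2\pi$. For Sasakian space forms, the volume of balls was expressed as an integral by Agrachev and Lee \cite{AL}.

The link between Heisenberg geodesics and the isoperimetric problem is classical. A treatment based on Hurwitz's Fourier series argument is in \cite{HZ}, and Lemma~\ref{l:stab} is a quantitative form of this link. Describing a structure by a complex deformation of the Heisenberg one, as in Lemma~\ref{l:coord}, is customary in CR geometry; see for instance \cite{CCH}. In Riemannian geometry, a linearization of the volume of a ball with respect to the metric, with a quadratic remainder, appears in \cite[Lemma~2.1]{WW}.

\section{Technical ingredients}

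\subsection{Contact sub-Riemannian manifolds}\label{s:contact}
The question is local, so we orient $D$ near $p$ and write $D=\ker\omega$, where $d\omega|_D$ is the area form of $g$. The Reeb field $X_0$ is determined by $\omega(X_0)=1$ and $d\omega(X_0,\cdot)=0$. The Popp volume is the measure $|\omega\wedge d\omega|$. A positively oriented orthonormal frame $X_1,X_2$ of $D$ satisfies
\[
[X_2,X_1]=c_{12}^1X_1+c_{12}^2X_2+X_0,\qquad
[X_j,X_0]=c_{0j}^1X_1+c_{0j}^2X_2\quad(j=1,2),
\]
and one sets
\begin{equation}\label{eq:kappa}
\kappa=X_2(c_{12}^1)-X_1(c_{12}^2)-(c_{12}^1)^2-(c_{12}^2)^2+\tfrac12(c_{01}^2-c_{02}^1).
\end{equation}
This function does not depend on the frame or on the orientation \cite{Agr}, \cite[Chapter~17]{ABB}.

A horizontal curve is a Lipschitz map $\gamma:[0,1]\to M$ tangent to $D$ almost everywhere. Its energy is $E(\gamma)=\int_0^1g(\dot\gamma,\dot\gamma)\,dt$. The squared distance $d(p,q)^2$ is the infimum of $E$ over horizontal curves from $p$ to $q$. We put $B(p,\eps)=\{q: d(p,q)\le\eps\}$; the proof applies unchanged to the open ball.

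\subsection{Darboux coordinates}

\begin{lemma}\label{l:coord}
There are coordinates $(x,y,z)$ centered at $p$ and a smooth complex function $f=a+ib$ such that, with $\zeta=x+iy$ and $s=\sqrt{1+|f|^2}$,
\[
\omega=\tfrac12(x\,dy-y\,dx)-dz,\qquad g=|s\,d\zeta+f\,d\bar\zeta|^2\ \text{ on }D,\qquad f(0)=f_x(0)=f_y(0)=0.
\]
In particular $X_0=-\partial_z$, and the Popp volume is the Lebesgue measure.
\end{lemma}

\begin{proof}
Take a small surface $\Sigma$ through $p$ with $T_p\Sigma=D_p$. Projection along $X_0$ identifies $T\Sigma$ with $D|_\Sigma$, and so gives $\Sigma$ a Riemannian metric with area form $d\omega|_\Sigma$. In oriented Riemannian normal coordinates $(u,v)$ at $p$, this form is $\rho\,du\wedge dv$ with $\rho=1+O(u^2+v^2)$. Set $x=\int_0^u\rho(t,v)\,dt$ and $y=v$. Then $d\omega|_\Sigma=dx\wedge dy$. As $x-u$ vanishes to third order, the metric of $\Sigma$ is $dx^2+dy^2+O(x^2+y^2)$.

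Extend $x,y$ as functions constant along $X_0$. The forms $d\omega$ and $dx\wedge dy$ are invariant under the Reeb flow, contain $X_0$ in their kernels, and agree on $\Sigma$. Hence they are equal. The Poincar\'e lemma gives a function $z$ with $z(p)=0$ and $dz=\frac12(x\,dy-y\,dx)-\omega$. Since $dx\wedge dy\wedge dz=-\omega\wedge d\omega\neq0$, the functions $x,y,z$ are coordinates.

Let $G$ be the matrix of $g$ in the coframe $dx,dy$ of $D$. Its determinant is $1$, because the area form is $dx\wedge dy$. Its positive square root can therefore be written as $\left(\begin{smallmatrix}s+a&b\\ b&s-a\end{smallmatrix}\right)$ with $s=\sqrt{1+a^2+b^2}$, which is the stated formula for $g$. Along $\Sigma$, the matrix $G$ is that of the metric of $\Sigma$. So $f(p)=0$, and $df$ vanishes on $T_p\Sigma=\operatorname{span}\{\partial_x,\partial_y\}$.
\end{proof}

We use these coordinates from now on. The metric is a perturbation of the Heisenberg metric $|d\zeta|^2$:
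\begin{equation}\label{eq:h}
g=|d\zeta|^2+h,\qquad h=2s\Re(f\,d\bar\zeta^{\,2})+2|f|^2|d\zeta|^2.
\end{equation}
On the convex set $Q_r=\{|\zeta|\le2r,\ |z|\le r^2\}$, with $r$ small, the function $f$ is $O(r^2)$ and the coefficients of $h$ satisfy
\begin{equation}\label{eq:hbounds}
h=O(r^2),\qquad \partial_xh,\ \partial_yh=O(r),\qquad \partial_zh=O(1).
\end{equation}

\begin{lemma}\label{l:kappa}
Let $\beta$ be the coefficient of $\zeta^2$ in the Taylor series of $f$ at $0$ in the variables $\zeta,\bar\zeta,z$. Then $\kappa(p)=8\Re\beta$.
\end{lemma}

\begin{proof}
The fields $Y_1=\partial_x-\frac y2\partial_z$ and $Y_2=\partial_y+\frac x2\partial_z$ span $D$, commute with $X_0$, and satisfy $[Y_2,Y_1]=X_0$. An oriented orthonormal frame is
\[
X_1=(s-a)Y_1-bY_2,\qquad X_2=-bY_1+(s+a)Y_2,
\]
and
\[
[X_2,X_1]=\big(X_2(s-a)+X_1b\big)Y_1-\big(X_1(s+a)+X_2b\big)Y_2+X_0 .
\]
The functions $a,b,Y_ja,Y_jb$ vanish at $p$, so a product of two of them vanishes at $p$ together with its differential. Modulo smooth multiples of such products,
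\[
c_{12}^1\equiv Y_1b-Y_2a,\qquad c_{12}^2\equiv-Y_1a-Y_2b.
\]
Moreover $[X_j,X_0]=[\partial_z,X_j]$ gives $c_{01}^2=c_{02}^1=-b_z$ at $p$. Hence \eqref{eq:kappa} becomes
\[
\kappa(p)=(Y_1^2-Y_2^2)a(0)+(Y_1Y_2+Y_2Y_1)b(0)=(a_{xx}-a_{yy}+2b_{xy})(0).
\]
This is the real part of $(\partial_x-i\partial_y)^2f(0)=8\beta$.
\end{proof}

\subsection{Heisenberg geodesics}
A curve $(\zeta,z)$ is horizontal if and only if $\dot z=\frac12\Im(\bar\zeta\dot\zeta)$. For $r>0$, $\theta\in\R/2\pi\mathbb Z$ and $|w|<2\pi$, consider the horizontal lift of a circular arc,
\[
\gamma_{r,\theta,w}(t)=\Big(re^{i\theta}\sigma_w(t),\ r^2\,\frac{wt-\sin wt}{2w^2}\Big),\qquad
\sigma_w(t)=\frac{e^{iwt}-1}{iw},\qquad t\in[0,1].
\]
All such formulas are extended to $w=0$ by continuity. We write
\[
\Phi(r,\theta,w)=\gamma_{r,\theta,w}(1),\qquad
J(w)=\frac{2-2\cos w-w\sin w}{w^4},\qquad
\lambda(w)=1-\frac{|w|}{2\pi}.
\]
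The function $J$ is smooth, even, and zero at $\pm2\pi$. Therefore
\begin{equation}\label{eq:Jlambda}
J/\lambda\ \text{ is bounded on }(-2\pi,2\pi).
\end{equation}

\begin{lemma}\label{l:polar}
The map $\Phi$ is a diffeomorphism onto $\{\zeta\ne0\}$, and it pulls the Lebesgue measure back to $r^3J(w)\,dr\,d\theta\,dw$.
\end{lemma}

\begin{proof}
The point $\Phi(r,\theta,w)$ has $|\zeta|^2=r^2U(w)$, $\arg\zeta=\theta+w/2$ and $z=r^2V(w)$, where
\[
U=\frac{2-2\cos w}{w^2},\qquad V=\frac{w-\sin w}{2w^2}.
\]
The Lebesgue measure is $\frac12\,d|\zeta|^2\,d(\arg\zeta)\,dz$, so the Jacobian is $r^3(UV'-U'V)=r^3J$. For $|w|<2\pi$ we have $J=4w^{-4}\sin\frac w2\,\big(\sin\frac w2-\frac w2\cos\frac w2\big)>0$, with $J(0)=\frac1{12}$. Thus $z/|\zeta|^2=V/U$ is strictly increasing in $w$, and it tends to $\pm\infty$ as $w\to\pm2\pi$. This ratio determines $w$, and then $\zeta$ determines $r$ and $\theta$.
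\end{proof}

The next lemma says that these curves minimize the Heisenberg energy, and it bounds the excess of any competitor from below. We denote by $\|\cdot\|$ the norm of $L^2(0,1)$.

\begin{lemma}\label{l:stab}
If a horizontal curve $(\zeta,z)$ has the same endpoints as $\gamma_{r,\theta,w}=(\zeta_0,z_0)$, then
\[
\|\dot\zeta\|^2\ge r^2+\lambda(w)\,\|\dot\zeta-\dot\zeta_0\|^2 .
\]
\end{lemma}

\begin{proof}
Put $A(\zeta)=\frac12\int_0^1\Im(\bar\zeta\dot\zeta)\,dt$ and $\eta=\zeta-\zeta_0$, so that $\eta(0)=\eta(1)=0$. Since $z(1)=z_0(1)$, an integration by parts gives
\[
0=A(\zeta)-A(\zeta_0)=A(\eta)+\int_0^1\Im(\bar\eta\,\dot\zeta_0)\,dt.
\]
Integrating by parts again and using $\ddot\zeta_0=iw\dot\zeta_0$, we obtain
\[
\|\dot\zeta\|^2-r^2-\|\dot\eta\|^2=2\Re\int_0^1\dot{\bar\eta}\,\dot\zeta_0\,dt=2w\int_0^1\Im(\bar\eta\,\dot\zeta_0)\,dt=-2wA(\eta).
\]
We conclude by the isoperimetric inequality $4\pi|A(\eta)|\le\|\dot\eta\|^2$. It holds because, for $\eta=\sum\eta_ne^{2\pi int}$, one has $A(\eta)=\pi\sum n|\eta_n|^2$ and $\|\dot\eta\|^2=4\pi^2\sum n^2|\eta_n|^2$.
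\end{proof}

\subsection{Distance asymptotics}
In what follows $r$ and $\eps$ are small, and all constants are independent of $\theta$ and $w$. Shrink the chart so that $|d\zeta|^2\le2g$ on $D$. Then, for a horizontal curve $\gamma$ in $M$ starting at $p$,
\begin{equation}\label{eq:confine}
E(\gamma)\le2r^2\quad\Longrightarrow\quad\gamma\subset Q_r\ \text{ and }\ \|\dot\zeta\|\le2r.
\end{equation}
Indeed, as long as $\gamma$ remains in the chart, $\int_0^t|\dot\zeta|^2\le4r^2$. So $\ell(t)=\int_0^t|\dot\zeta|$ is at most $2r$, while $|\zeta|\le\ell$ and $|z|\le\ell^2/4$. As $Q_r$ is a compact subset of the chart, the curve never leaves it. The same bounds show that $\gamma_{r,\theta,w}\subset Q_r$.

By \eqref{eq:h}, the energy of $\gamma_{r,\theta,w}$ for the metric $g$ is
\[
E(r,\theta,w)=r^2+P(r,\theta,w),\qquad P(r,\theta,w)=r^2\int_0^1h_{\gamma_{r,\theta,w}(t)}\big(e^{i(\theta+wt)},e^{i(\theta+wt)}\big)\,dt.
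\]
The bounds \eqref{eq:hbounds} give
\begin{equation}\label{eq:P}
P=O(r^4),\qquad\partial_rP=O(r^3).
\end{equation}

\begin{proposition}\label{p:dist}
There is $C>0$ such that, for small $r$, the point $q=\Phi(r,\theta,w)$ satisfies
\[
E(r,\theta,w)-\frac{Cr^6}{\lambda(w)}\le d(p,q)^2\le E(r,\theta,w).
\]
\end{proposition}

\begin{proof}
The upper bound holds because $\gamma_0=\gamma_{r,\theta,w}=(\zeta_0,z_0)$ joins $p$ to $q$. For the lower bound it suffices to consider horizontal curves $\gamma=(\zeta,z)$ from $p$ to $q$ with $E(\gamma)\le E(\gamma_0)$. Since $E(\gamma_0)\le2r^2$, \eqref{eq:confine} applies to them. Put $\eta=\zeta-\zeta_0$ and $\delta=\|\dot\eta\|$. At every time,
\[
|\zeta-\zeta_0|\le\delta,\qquad|z-z_0|\le\frac12\int_0^1\big(|\eta||\dot\zeta|+|\zeta_0||\dot\eta|\big)\,dt\le2r\delta .
\]
By \eqref{eq:hbounds}, the coefficients of $h$ at $\gamma(t)$ and at $\gamma_0(t)$ differ by $O(r\delta)$. Consequently
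\[
\int_0^1\big(h_\gamma(\dot\zeta,\dot\zeta)-h_{\gamma_0}(\dot\zeta_0,\dot\zeta_0)\big)\,dt
=\int_0^1\big((h_\gamma-h_{\gamma_0})(\dot\zeta,\dot\zeta)+h_{\gamma_0}(\dot\eta,\dot\zeta+\dot\zeta_0)\big)\,dt=O(r^3\delta).
\]
Adding the inequality of Lemma~\ref{l:stab}, we find a constant $K$ such that
\[
E(\gamma)-E(\gamma_0)\ge\lambda(w)\,\delta^2-Kr^3\delta\ge-\frac{K^2r^6}{4\lambda(w)}.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}

We integrate in the coordinates of Lemma~\ref{l:polar}, one variable at a time. They omit only the $z$-axis, which has measure zero.

\smallskip\noindent\emph{Integration in $r$.}
Fix $\theta,w$, drop them from the notation, and let $I$ be the set of $r$ with $\Phi(r,\theta,w)\in B(p,\eps)$. Every point of the ball is reached by a curve of energy at most $2\eps^2$. By \eqref{eq:confine} and Lemma~\ref{l:stab}, the ball lies in the chart and $I\subset(0,2\eps]$.

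By \eqref{eq:P} we have $E'(r)\ge r$ on $(0,2\eps]$, and the equation $E(R)=\eps^2$ has a unique solution $R=\eps+O(\eps^3)$ in this interval. Then $P(R)=P(\eps)+O(\eps^6)$, so
\[
R^4=\big(\eps^2-P(R)\big)^2=\eps^4-2\eps^2P(\eps)+O(\eps^8).
\]
By Proposition~\ref{p:dist}, the set $I$ contains $(0,R)$, and on the rest of $I$ the values of $E$ lie between $\eps^2$ and $\eps^2+C(2\eps)^6/\lambda(w)$. Since $r^3\le4\eps^2E'(r)$, it follows that
\[
\int_Ir^3\,dr=\frac{R^4}4+O\Big(\frac{\eps^8}{\lambda(w)}\Big).
\]
We multiply by $J(w)$ and integrate. Thanks to \eqref{eq:Jlambda},
\begin{equation}\label{eq:vol1}
\vol(B(p,\eps))=\pi\eps^4\int_0^{2\pi}J\,dw-\frac{\eps^2}2\int_{-2\pi}^{2\pi}\!\int_0^{2\pi}P(\eps,\theta,w)\,J(w)\,d\theta\,dw+O(\eps^8).
\end{equation}

\smallskip\noindent\emph{Integration in $\theta$.}
Since $f=O(\eps^2)$ on $Q_\eps$, formula \eqref{eq:h} gives
\[
P(\eps,\theta,w)=2\eps^2\Re\int_0^1f(\gamma_{\eps,\theta,w}(t))\,e^{-2i(\theta+wt)}\,dt+O(\eps^6).
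\]
Up to $O(\eps^4)$, we may replace $f$ on $Q_\eps$ by the sum of its Taylor terms in $\zeta^j\bar\zeta^kz^l$ with $j+k+2l\le3$. Such a term enters the integral with the factor $e^{i(j-k-2)\theta}$, so only $\beta\zeta^2$ survives integration in $\theta$. As $\sigma_w(t)e^{-iwt}=\overline{\sigma_w(t)}$, we get
\[
\int_0^{2\pi}P(\eps,\theta,w)\,d\theta=4\pi\eps^4\Re\Big(\beta\int_0^1\overline{\sigma_w(t)}^{\,2}\,dt\Big)+O(\eps^6).
\]
The imaginary part of the last integral is odd in $w$, so it does not contribute to \eqref{eq:vol1}. Its real part is the even function
\[
m(w)=\int_0^1\frac{2\cos wt-\cos2wt-1}{w^2}\,dt=\frac{4\sin w-\sin2w-2w}{2w^3}.
\]
By Lemma~\ref{l:kappa}, therefore,
\begin{equation}\label{eq:vol2}
\vol(B(p,\eps))=\pi\eps^4\int_0^{2\pi}J\,dw-\frac\pi2\,\kappa(p)\,\eps^6\int_0^{2\pi}mJ\,dw+O(\eps^8).
\end{equation}

\smallskip\noindent\emph{Integration in $w$.}
It remains to evaluate the two constants. Multiplying out,
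\[
2w^7mJ=9\sin w-6\sin2w+\sin3w+w\big(\tfrac92\cos w+2\cos2w-\tfrac12\cos3w-6\big)+2w^2\sin w .
\]
The following identities are then checked by differentiation:
\begin{align*}
J&=-\frac{\sin w}{3w^3}-\frac{d}{dw}\Big[\frac{2(1-\cos w)}{3w^3}\Big],\\
mJ&=\frac{2\sin w}{5w^5}+\frac d{dw}\Big[\frac{6\sin2w-\sin3w-9\sin w}{12w^6}+\frac{3(1-\cos w)}{5w^5}\Big].
\end{align*}
The odd primitives of $w^{-3}\sin w$ and $w^{-5}\sin w$ are
\[
S_3(w)=-\frac{\sin w}{2w^2}-\frac{\cos w}{2w}-\frac{\Si(w)}2,\qquad
S_5(w)=-\frac{\sin w}{4w^4}-\frac{\cos w}{12w^3}-\frac{S_3(w)}{12}.
\]
This yields odd meromorphic primitives of the entire functions $J$ and $mJ$. Such primitives have no pole, and hence vanish at $0$. Both square brackets vanish at $2\pi$. Thus
\begin{align*}
\pi\int_0^{2\pi}J\,dw&=-\frac\pi3S_3(2\pi)=\frac{1+2\pi\Si(2\pi)}{12}=c_0,\\
\frac\pi2\int_0^{2\pi}mJ\,dw&=\frac\pi5S_5(2\pi)=\frac1{480}\Big(2+4\pi\Si(2\pi)-\frac1{\pi^2}\Big)=c_0c_1 .
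\end{align*}
Both numbers are positive because $\Si(2\pi)>0$. Substituting them in \eqref{eq:vol2} proves Theorem~\ref{t:main}.\qed

\appendix
\section{Remarks on the curvature coefficient}\label{s:app}

Nothing in this appendix is used in the proof of Theorem~\ref{t:main}.

\subsection{The origin of the factor \texorpdfstring{$3$}{3}}
The leading part of the normal form used in \cite{BBL} is
\[
X_1=\partial_x-\frac y2(1+\Gamma)\,\partial_z,\qquad X_2=\partial_y+\frac x2(1+\Gamma)\,\partial_z,
\]
where $\Gamma(x,y)$ is a quadratic form, denoted there by $\gamma^{[2]}$. The other terms do not affect $\kappa(p)$: the rescaling by a factor $\eps$ used in \cite{BBL} multiplies $\kappa(p)$ by $\eps^2$, while it makes those terms $O(\eps^3)$ with all their derivatives.

The proof in \cite{BBL} takes $\kappa(p)$ to be $2\operatorname{tr}\Gamma$. Let us compute it from \eqref{eq:kappa}. With $u=\log(1+2\Gamma)$ we have $[X_1,X_2]=e^u\partial_z$, and the Reeb field is $X_0=-e^u\partial_z-u_yX_1+u_xX_2$. The structure equations read
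\[
[X_2,X_1]=u_yX_1-u_xX_2+X_0,
\]
\[
[X_1,X_0]=-u_{xy}X_1+u_{xx}X_2,\qquad[X_2,X_0]=-u_{yy}X_1+u_{xy}X_2 .
\]
Hence $\kappa(p)=\frac32(u_{xx}+u_{yy})(0)=6\operatorname{tr}\Gamma$. Since $\frac{6}{480}=\frac2{160}$, the expansion of \cite{BBL} agrees with \eqref{eq:main} when both are written in terms of $\operatorname{tr}\Gamma$.

\subsection{A check on \texorpdfstring{$SU(2)$}{SU(2)}}
For the Sasakian structure on $SU(2)$ with constant $\kappa>0$, Agrachev and Lee \cite[Sections~4 and~5]{AL} show that small balls have volume
\[
\vol(B(p,\eps))=2\pi\int_0^\eps r^3\int_{\{w^2+\kappa r^2\le4\pi^2\}}J\big(\sqrt{w^2+\kappa r^2}\big)\,dw\,dr .
\]
As $J$ is smooth, even and zero at $2\pi$, the coefficient of $\eps^6$ is $\frac\pi3\kappa\int_0^{2\pi}w^{-1}J'(w)\,dw$. Now
\[
\frac{J'(w)}w=-\frac{3\sin w}{5w^5}+\frac d{dw}\Big[\frac{8(1-\cos w)}{5w^5}-\frac{\sin w}{w^4}\Big].
\]
So this coefficient equals $-\frac\pi5S_5(2\pi)\,\kappa=-c_0c_1\kappa$, with $c_1$ as in Theorem~\ref{t:main}.

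\end{document}
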